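\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The Fitting height of generalized Hughes subgroups\\ and the orders of the elements in a coset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a classic theorem of Hughes, Thompson and Kegel, the Hughes subgroup $H_p(\Gamma)$ of a finite group is nilpotent whenever it is proper. We extend this theorem from primes to all integers $n$: if $H_n(\Gamma)\neq\Gamma$, then the generalized Fitting height of $H_n(\Gamma)$ is bounded linearly in the number $\Omega(n)$ of prime factors of $n$. The same holds for every finite group with a splitting automorphism of order $n$. Both results follow from a theorem on cosets. Every coset of a normal subgroup $G$ in a finite group contains an element $y$ with $h^*(G)\leq 100\,\Omega(|y|)$, and with $h(G)\leq 20\,\Omega(|y|)$ if $G$ is solvable. These bounds are optimal up to the constants.
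\end{abstract}

\section{Introduction}

\paragraph{Classic results.} Let $\Gamma$ be a finite group and let $n$ be a positive integer. The \emph{generalized Hughes subgroup} $H_n(\Gamma)$ is generated by the elements $g$ with $g^n\neq 1$. Suppose that it is a proper subgroup. If $n$ is a prime, then $H_n(\Gamma)$ is nilpotent, by the theorem of Hughes--Thompson \cite{HT} and Kegel \cite{Kegel}. For composite $n$ this fails, and one asks instead for a bound on the Fitting height in terms of $\Omega(n)$, the number of prime factors of $n$ counted with multiplicity. For solvable groups, linear bounds were obtained by Meixner \cite{Meixner} and Espuelas \cite{Espuelas} when $n$ is a prime power, and by Ercan and G\"ulo\u{g}lu \cite{EG93} when $n$ is square-free.

This is a question about polynomial identities of automorphisms, in the sense of Moens \cite{Moens}. An automorphism $\alpha$ of a group $G$ is \emph{$n$-split} if it satisfies the identity $1+x+\cdots+x^{n-1}$, that is, if
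$$g\cdot\alpha(g)\cdots\alpha^{n-1}(g)=1\qquad\text{for all } g\in G.$$
Comparing this equation for $g$ and for $\alpha(g)$ gives $\alpha^n=1$. So $\alpha$ is $n$-split if and only if all elements of the coset $G\alpha$ in $G\rtimes\gen{\alpha}$ have order dividing $n$.

\begin{example}
Every element of $\Gamma\setminus H_n(\Gamma)$ induces an $n$-split automorphism of $H_n(\Gamma)$.
\end{example}

\begin{example}\label{ExExponent}
The trivial automorphism of $G$ is $n$-split exactly when the exponent of $G$ divides $n$. For solvable $G$, the Fitting height is then controlled by the theory of Hall and Higman \cite{HH}.
\end{example}

\begin{example}\label{ExFpf}
A fixed-point-free automorphism of order $n$ of a finite group is $n$-split. In this case the Fitting height was bounded by Dade \cite{Dade}, and Jabara \cite{Jabara} gave the bound $7\,\Omega(n)^2$.
\end{example}

A general $n$-split automorphism lies between Examples \ref{ExExponent} and \ref{ExFpf}. It can have arbitrarily many fixed points, and its order need not be coprime to $|G|$. This puts it outside the scope of the coprime theorems of Turull \cite{Turull} and Moens \cite{MoensCoprime}. It is also outside the scope of the non-coprime bounds of Khukhro--Moens \cite{KM}, Ercan--G\"ulo\u{g}lu \cite{EG23} and Khukhro \cite{Khukhro}, all of which depend on the fixed points. To our knowledge, the following problem has remained open for general $n$, even for solvable groups.

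\begin{problem}\label{Problem}
Suppose that $H_n(\Gamma)\neq\Gamma$. Is the (generalized) Fitting height of $H_n(\Gamma)$ bounded by a linear function of $\Omega(n)$?
\end{problem}

\paragraph{A change in perspective.} Instead of fixing one automorphism, we let it vary in its coset. We also forget the common exponent $n$. We then search the coset for a \emph{single} element whose order has many prime factors. In this way we never have to add up separate estimates for the primes dividing $n$.

\paragraph{Main result.} We write $h(G)$ for the Fitting height of a finite solvable group $G$. For an arbitrary finite group, $h^*(G)$ is the length of its generalized Fitting series.

\begin{theorem}\label{Main}
Let $G$ be a normal subgroup of a finite group $\Gamma$. Then every coset of $G$ in $\Gamma$ contains an element $y$ such that
$$h^*(G)\leq 100\cdot\Omega(|y|).$$
If $G$ is solvable, then $y$ can be chosen such that $h(G)\leq 20\cdot\Omega(|y|)$.
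\end{theorem}

This gives a positive answer to Problem \ref{Problem} for all $n$ and all finite groups.

\begin{corollary}\label{CorHughes}
Let $G$ be a finite group with an $n$-split automorphism, for instance $G=H_n(\Gamma)\neq\Gamma$. Then $h^*(G)\leq 100\cdot\Omega(n)$. If $G$ is solvable, then $h(G)\leq 20\cdot\Omega(n)$.
\end{corollary}

There is no assumption on fixed points, coprimality or parity. Linear growth is optimal (Example \ref{ExSharp}), but we do not expect the constants to be. The classification of the finite simple groups is used only for non-solvable $G$, through Theorem \ref{Out}.

Our strategy is taken from Moens \cite{Moens}, who builds on Higman \cite{Higman}. If an automorphism $y$ permutes $t$ character spaces cyclically, then every polynomial identity of $y$ splits into $t$ partial sums, and each of them vanishes. This produces a divisor that is a polynomial in $x^t$, and one continues down the Fitting series with $y^t$. The polynomial $1+x+\cdots+x^{n-1}$ with $n$ composite is not covered by the main theorem of \cite{Moens}, and the primes dividing $n$ are excluded there. We therefore run the descent on the \emph{minimal} polynomial of $y$, one layer at a time, and we keep track of its divisors of the form $x^m-\mu$.

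We show that such a divisor passes from each layer to the next, with the same $m$. If $\mu\neq1$, we try to enlarge $m$ by the order of $\mu$. If $\mu=1$, then $1+y+\cdots+y^{m-1}$ does not vanish on the layer, and we use this to replace $y$ with a better element of its coset. Exceptional configurations of Hall--Higman type can delay the process, but never for more than ten layers.

Two further tools come from the literature. The layers are those of an irreducible tower in the sense of Turull \cite{Turull}, a refinement of the Fitting chains of Dade \cite{Dade}. The estimate of minimal polynomials by dimensions of centralizers goes back to Hall--Higman \cite{HH} and Shult \cite{Shult}; see also \cite[Section 3]{KM}.

\paragraph{Overview.} Section \ref{SecPrelim} lists the known results that we need. Section \ref{SecPeriods} introduces periods and studies them on modules for extraspecial groups. Section \ref{SecReduction} describes the passage from one layer to the next. Theorem \ref{Main} is proved in Section \ref{SecMain}, and Section \ref{SecExamples} contains examples.

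\section{Preliminaries}\label{SecPrelim}

For a prime $q$, the $q$-part and the $q'$-part of an integer $m$ are $m_q$ and $m_{q'}$. We use the same notation for elements of finite order. The order of an element or of a root of unity $\varepsilon$ is $|\varepsilon|$. All vector spaces are finite-dimensional. We freely use Clifford's theorem and the elementary properties of coprime action \cite{Huppert}. The next lemma is also standard; see \cite{Huppert,KS}.

\begin{lemma}\label{Height}
Let $G$ be a finite group with normal subgroups $C,C_1,\ldots,C_n$. Then $h^*(G)\leq h^*(C)+h^*(G/C)$ and $h^*(G/\bigcap_j C_j)=\max_j h^*(G/C_j)$. If $\Phi(G)=1$, then $F^*(G)$ is the socle of $G$, its centralizer is $F(G)$, and $F(G)$ is a completely reducible $G$-module.
\end{lemma}

\begin{theorem}[A consequence of the classification, see \cite{GLS}]\label{Out}
The outer automorphism group of a finite simple group is solvable of derived length at most $3$.
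\end{theorem}

\begin{lemma}\label{Centralizer}
If a $D\times D$ matrix has a minimal polynomial of degree $\delta$, then its centralizer in the matrix algebra has dimension at least $D^2/\delta$.
\end{lemma}

\begin{proof}
Let $n_{\varepsilon,j}$ be the number of Jordan blocks with eigenvalue $\varepsilon$ and size at least $j\geq1$. Exactly $\delta$ of these numbers are non-zero. Their sum is $D$, and the sum of their squares is the dimension of the centralizer.
\end{proof}

Let $p\neq q$ be primes and let $W\neq0$ be a vector space over $\Fb_p$. Let $E\leq\GL(W)$ be an extraspecial $q$-group whose center $Z$ consists of scalars, and let $z\in\GL(W)$ normalize $E$. The commutator makes $E/Z$ a symplectic $\F_q\gen{z}$-module. We write $\widetilde U$ for the preimage in $E$ of a submodule $U$. The following facts are well known; see \cite[II.9.23 and V.16--17]{Huppert}.

\begin{lemma}\label{Extraspecial}
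Let $U$ be a non-zero submodule of $E/Z$.
\begin{enumerate}[\rm (a)]
\item If $U$ is totally isotropic, then $\widetilde U$ is abelian. All its characters that extend the scalar character of $Z$ occur in $W$, with the same multiplicity.
\item If $U$ is non-degenerate, then $W=W_U\otimes W'$ and $z=z_U\otimes z'$. Here $W_U$ is an irreducible $\widetilde U$-module of dimension $|U|^{1/2}$, and the preimage of $U^\perp$ acts on $W'$. The maps $z_U$ and $z'$ induce the same automorphisms as $z$ on these two groups.
\item In {\rm (b)}, a transversal of $Z$ in $\widetilde U$ is a basis of $\operatorname{End}(W_U)$. So the dimension of the centralizer of $z_U$ is at most the number of $\gen{z}$-orbits on $U$. A fixed vector whose representatives are not fixed need not be counted.
\item If $U$ is non-degenerate and irreducible of dimension $2e$, then the order of $z$ on $U$ divides $q^e+1$.
\end{enumerate}
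\end{lemma}

\section{Periods and their properties}\label{SecPeriods}

\subsection{Periods and near-periods}

In this subsection, $y$ is an invertible linear map of a vector space over a subfield of $\Fb_q$. Eigenvalues and Jordan blocks are taken over $\Fb_q$.

\begin{definition}\label{DefPeriod}
Let $f(x)$ be the minimal polynomial of $y$ and let $m\geq1$.
\begin{enumerate}[\rm (a)]
\item We call $m$ a \emph{period} of $y$, with \emph{multiplier} $\mu\in\Fb_q^\times$, if $x^m-\mu$ divides $f(x)$.
\item Let $K\geq3$ divide $m$. We call $m$ a \emph{near-period of type $K$}, with multiplier $\mu$, if $(x^m-\mu)/(x^{m/K}-\nu)$ divides $f(x)$ for some $\nu$ with $\nu^K=\mu$.
\item We say that $y$ \emph{carries} $m$ if it has a Jordan block of size $s\geq m_q$ whose eigenvalue has order divisible by $m_{q'}$. If we only require $s>m_q/q$, then $y$ \emph{weakly carries} $m$.
\end{enumerate}
\end{definition}

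Divisors of periods are periods. A period or near-period of one factor of $y_1\otimes y_2$ is also one of $y_1\otimes y_2$, as we see by tensoring with an eigenvector of the other factor. If $y$ weakly carries $m$, then its order on some indecomposable submodule is divisible by $m$.

\begin{lemma}\label{Blocks}
Let $m$ be a period or a near-period of $y$, with multiplier $\mu$. Then $y$ has a Jordan block whose eigenvalue has order $m_{q'}|\mu|$ and whose size $s$ satisfies the following.
\begin{enumerate}[\rm (a)]
\item For a period, $s\geq m_q$. So $y$ carries $m|\mu|$.
\item For a near-period of type $K$, we have $s\geq m_q$ if $K_{q'}\geq3$, and $s\geq m_q(1-1/K_q)$ otherwise. In both cases $y$ weakly carries $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $x^m-\mu=(x^{m_{q'}}-\mu_0)^{m_q}$, where $|\mu_0|=|\mu|=:d$. A generator of a quotient of a finite cyclic group lifts to a generator. So there is a root $\varepsilon$ of order $m_{q'}d$, and (a) follows.

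For (b), consider the roots $\varepsilon^j$ with $j\equiv1\bmod d$ and $\gcd(j,m_{q'}d)=1$. Their powers with exponent $(m/K)_{q'}$ take $\varphi(K_{q'}d)/\varphi(d)\geq\varphi(K_{q'})$ values. If $K_{q'}\geq3$, then one of these $\varepsilon^j$ is therefore not a root of $x^{m/K}-\nu$. Otherwise $K_q\geq3$, and $\varepsilon$ has multiplicity at least $m_q-m_q/K_q>m_q/q$.
\end{proof}

The next lemma is the partial-sum argument of \cite[Section 4]{Moens}.

\begin{lemma}\label{Orbit}
Suppose that $y$ permutes the summands of $W_0\oplus\cdots\oplus W_{t-1}$ cyclically, and let $f(x)$ be the minimal polynomial of $y^t$ on $W_0$. Then the minimal polynomial of $y$ is $f(x^t)$. Hence, if $k$ is a period, a near-period of type $K$, or a carried integer for $y^t$ on $W_0$, then $tk$ is one for $y$.
\end{lemma}

\begin{proof}
Write a polynomial as $g(x)=\sum_{j<t}g_j(x^t)x^j$. The $j$th partial sum maps $W_0$ into $W_j$. So $g(y)$ vanishes on $W_0$ if and only if $f$ divides every $g_j$. For the last statement, note that $(x^t-\varepsilon)^s$ has a root of order $t_{q'}|\varepsilon|$ and multiplicity $t_qs$.
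\end{proof}

\begin{lemma}\label{Powers}
Let $t\geq1$ and $k=m/\gcd(m,t)$. If $y$ carries $m$, then $y^t$ carries $k$. If $m$ is a period of $y$, then $k$ is a period of $y^t$. If $m$ is a near-period of type $K$ of $y$, then $k$ is a period or a near-period of type $K$ of $y^t$.
\end{lemma}

\begin{proof}
A block of size $s$ with eigenvalue $\varepsilon$ gives a block of $z:=y^t$ of size at least $s/t_q$ with eigenvalue $\varepsilon^t$. This proves the first statement.

Let $y$ act on $\Lambda=\Fb_q[x]/(x^m-\mu)$ as multiplication by $x$. Then $z$ permutes the monomial lines in $t_0=\gcd(m,t)$ cycles of length $k$, and $z^k$ is a scalar $\mu'$. So $\Lambda$ is free of rank $t_0$ over $\Lambda'=\Fb_q[z]/(z^k-\mu')$. This proves the second statement.

For the third, it suffices to consider the module $J=(x^{m/K}-\nu)\Lambda$. The $\Lambda'$-module $\Lambda/J$ is generated by $\gcd(m/K,t)$ elements. If this number is less than $t_0$, then $J\not\subseteq\mathfrak m\Lambda$ for every maximal ideal $\mathfrak m$ of $\Lambda'$. So $J$ is faithful over $\Lambda'$, and $k$ is a period. Otherwise $K$ divides $k$, and $z^{k/K}$ is a scalar $\nu'$ on $\Lambda/J$. Then $J\supseteq(z^{k/K}-\nu')\Lambda$, and $k$ is a near-period of type $K$.
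\end{proof}

\subsection{Periods on modules for extraspecial groups}

We return to the setting of Lemma \ref{Extraspecial}. The following is a theorem of Hall--Higman type in which the order of $z$ may be divisible by both $p$ and $q$.

\begin{proposition}\label{Core}
Suppose that $z_q$ induces automorphisms of the same order on $E$ and on $E/Z$. Let $k\geq1$, and suppose that $z$ has a Jordan block on $E/Z$ of size $s$ with eigenvalue $\varepsilon$, where
$$k_{q'}\text{ divides }|\varepsilon|,\qquad\text{and}\qquad s\geq k_q\ \text{ or }\ s>2k_q/q.$$
Then one of the following holds.
\begin{enumerate}[\rm (i)]
\item The integer $k$ is a period of $z$ on $W$.
\item We have $k=|\varepsilon|=q^e+1$, and $k$ is a near-period of type $k$ of $z$ on $W$. There is an irreducible, non-degenerate submodule $U$ of dimension $2e$ with eigenvalue $\varepsilon$, and all eigenvalues of $z$ on $U^\perp$ have order coprime to $k$.
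\item We have $q=2$, $k=6$ and $|\varepsilon|=3$, and $3$ is a period of $z$ on $W$. The map $z_2-1$ has rank $2$ on $E/Z$, and it vanishes on the generalized $1$-eigenspace of $z$.
\end{enumerate}
\end{proposition}

We begin with four claims about an arbitrary indecomposable submodule $U$ of $E/Z$. Let it have composition length $s$ and eigenvalue $\varepsilon$. Its submodules form a chain $0=U_0<U_1<\cdots<U_s=U$. Let $U_d$ be the radical of the form on $U$. Orthogonal complements in $U/U_d$ are submodules, so that
\begin{equation}\label{Perp}
U_j\perp U_{j'}\qquad\text{whenever } j+j'\leq s+d.
\end{equation}
Suppose that $\varepsilon\neq1$. We will use two observations.
\begin{itemize}
\item If $U_j\neq0$ is totally isotropic, then $\widetilde U_j=Z\times[\widetilde U_j,z_{q'}]$, and we identify the second factor with $U_j$. We call a character of $U_j$ \emph{generic} if it is non-trivial on $U_1$. It then generates the dual module. So the length of its orbit is the order of $z$ on $U_j$.
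\item A power of $z$ that centralizes $U$ also centralizes $\widetilde U$, since every $z$-invariant homomorphism $U\to Z$ is trivial.
\end{itemize}

\begin{claim}\label{ClaimA}
Suppose that $s=1$ and $\varepsilon\neq1$, and put $n=|\varepsilon|$. Then either $n$ is a period of $z$ on $W$, or $U$ is non-degenerate of dimension $2e$, $n=q^e+1$, and $z_U$ has a minimal polynomial of the form $(x^n-c)/(x-\nu)$.
\end{claim}

\begin{proof}
If $U$ is totally isotropic, we apply Lemma \ref{Orbit} to the orbit of a generic character space. Otherwise $U$ is non-degenerate and $z_U^n$ is a scalar $c$. Put $D=\dim W_U=q^e$, and let $\delta$ be the degree of the minimal polynomial of $z_U$. Lemmas \ref{Centralizer} and \ref{Extraspecial}(c) give
$$D^2/\delta\leq1+(D^2-1)/n.$$
If $\delta\leq n-1$, this implies $D\leq n-1$. Then $n=D+1$ by Lemma \ref{Extraspecial}(d), and the inequality gives $\delta=n-1$.
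\end{proof}

\begin{claim}\label{ClaimB}
Let $r\geq1$ be a power of $q$ with $s\geq2r$ and $s+d\geq2r+1$. Then $qr|\varepsilon|$ is a period of $z$ on $W$.
\end{claim}

\begin{proof}
Suppose first that $\varepsilon=1$. Then $s-d=\dim(U/U_d)$ is even. So $s+d\geq2r+2$, and $U_{r+1}$ is totally isotropic by \eqref{Perp}. The map $z$ acts on $\widetilde U_{r+1}$ as a $q$-element, and $z^r$ is non-trivial on $U_{r+1}$. By Lemma \ref{Extraspecial}(a), some character of $\widetilde U_{r+1}$ that occurs in $W$ has an orbit of length divisible by $qr$. We apply Lemma \ref{Orbit}.

Now let $\varepsilon\neq1$ and put $\iota=z^{r|\varepsilon|}$. By \eqref{Perp}, the group $A=\widetilde U_r$ is central in $B=\widetilde U_{r+1}$. Moreover, $\iota$ centralizes $A$, and $[U_{r+1},\iota]=U_1$. So $b\mapsto[b,\iota]$ is a $z$-equivariant homomorphism $B/A\to A$, and its image is $U_1\leq[A,z_{q'}]$. Let $\chi$ be a generic character of $U_r$. Its character space $W_\chi$ is invariant under $\iota$ and $B$. On this space, some $b\in B$ conjugates $\iota$ to $\zeta\iota$, where $\zeta$ has order $q$. So $q$ is a period of $\iota$ on $W_\chi$. The orbit of $\chi$ has length $r|\varepsilon|$, and Lemma \ref{Orbit} applies.
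\end{proof}

\begin{claim}\label{ClaimC}
Suppose that $q=2$, that $s=2r$ is a power of $2$, that $d=0$ and that $\varepsilon\neq1$. Then either $2r|\varepsilon|$ is a period of $z_U$, or $r=1$, $|\varepsilon|=3$, and both $2$ and $3$ are periods of $z_U$.
\end{claim}

\begin{proof}
Put $f=|\F_2(\varepsilon)|\geq4$ and $D=\dim W_U=f^r$. The submodule $U_r$ is maximal isotropic, so that $W_U$ is the sum of $D$ character lines. The map $\iota=z_U^{r|\varepsilon|}$ centralizes $\widetilde U_r$. It is not a scalar, but $\iota^2$ is a scalar $c^2$. So $\iota$ acts on each line as $c$ or $-c$. If both signs occur on generic lines, then Lemma \ref{Orbit} gives the two divisors $x^{r|\varepsilon|}\pm c$, and $2r|\varepsilon|$ is a period.

Otherwise, say $\iota=c$ on all $D(1-1/f)$ generic lines. The multiplicities $a,b$ of $c,-c$ then satisfy $a-b\geq D(1-2/f)\geq D/2$. Since $\iota$ fixes exactly $D$ vectors of $U$, Lemma \ref{Extraspecial}(c) gives $a^2+b^2\leq(D^2+D)/2$, that is, $(a-b)^2\leq D$. So $D=4$, $r=1$ and $|\varepsilon|=3$. The three generic lines give the divisor $x^3-c$. The fourth line gives an eigenvalue $\eta$ with $\eta^3=-c$. Then $-\eta$ is also an eigenvalue, and $2$ is a period.
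\end{proof}

\begin{claim}\label{ClaimD}
Suppose that $q=2$, that $s\geq2$ is a power of $2$, that $d=0$ and that $\varepsilon=1$. If $z^s$ centralizes $\widetilde U$, then $s$ is a period of $z_U$.
\end{claim}

\begin{proof}
Here $U$ is the regular module of the cyclic group of order $s$. So the number of orbits on $U$ is at most $n:=(2^s+2^{s/2}+(s-2)2^{s/4})/s$. Let $u\in\widetilde U$ represent a generator of $U$, and put $v=uu^z\cdots u^{z^{s-1}}$. Then $v$ represents the non-zero vector of $U_1$, and $[v,u]\neq1$ because $d=0$. Hence $v^z=u^{-1}vu\neq v$. So the centralizer of $z_U$ has dimension at most $n-1$. We have $(s-1)(n-1)<2^s$, because this is equivalent to
$$(s-1)\bigl(2^{s/2}+(s-2)2^{s/4}-s\bigr)<2^s .$$
Indeed, the left side is $0$, $12$, $224$ for $s=2,4,8$, and it is less than $s^22^{s/2}\leq2^s$ for $s\geq16$. By Lemma \ref{Centralizer}, the minimal polynomial of $z_U$ has degree at least $s$. Since $z_U^s$ is a scalar, we are done.
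\end{proof}

\begin{proof}[Proof of Proposition \ref{Core}]
We may assume $k>1$. Suppose first that $q$ divides $k$, and put $r=k_q/q$. Let $U$ be indecomposable of length $s$ with eigenvalue $\varepsilon$. Claim \ref{ClaimB} gives (i), unless $q=2$, $s=2r$ and $d=0$. So we assume this.

Let $\varepsilon=1$, so that $k=2r$. If some indecomposable submodule of $E/Z$ has length greater than $2r$, then Claim \ref{ClaimB} for that submodule gives (i). If not, then $z_2^{2r}$ centralizes $E/Z$ and hence $E$. So Claim \ref{ClaimD} gives (i).

Let $\varepsilon\neq1$. Claim \ref{ClaimC} gives (i), unless $k=6$ and $|\varepsilon|=3$. In particular, (i) always holds for $k=2$. In the remaining case, $3$ is a period of $z_U$. If $z_2$ centralizes $U^\perp$, then we have (iii). Otherwise $z_2$ has the same order on $U^\perp$ as on $E/Z$. So the case $k=2$ applies to the preimage of $U^\perp$, and $2$ is a period of $z'$. The tensor product of a $3$-cycle of lines and a $2$-cycle of lines is a $6$-cycle of lines. This gives (i).

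Now suppose that $q$ does not divide $k$, and let $U$ be irreducible with eigenvalue $\varepsilon$. We may assume the second alternative of Claim \ref{ClaimA}. The polynomial $x^n-c$ is a product of $n/k$ polynomials of the form $x^k-c'$. So (i) holds if $k<n$. Let $k=n$. Then (ii) holds, unless some prime $\ell$ divides both $k$ and the order of an eigenvalue on $U^\perp$.

In that case, Claim \ref{ClaimA} for $U^\perp$ shows that the minimal polynomial of $z'$ has a quadratic factor in common with some $x^\ell-c'$. If $\ell\neq p$, then $z'$ has eigenvalues $\alpha\neq\beta$ with $\alpha^k=\beta^k$. The minimal polynomial of $z_U\otimes z'$ is then divisible by
$$\frac{x^k-c\alpha^k}{x-\nu\alpha}\qquad\text{and by}\qquad\frac{x^k-c\alpha^k}{x-\nu\beta},$$
and hence by $x^k-c\alpha^k$. If $\ell=p$, then $z'$ has a submodule that is a Jordan block of size $2$. Its tensor product with the block of size $k_p-1$ of $z_U$ has a block of size $k_p$, because $p\nmid k_p-1$. The other blocks of $z_U$ already have size $k_p$. In both cases we obtain (i).
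\end{proof}

\section{A reduction from $(y,V_i)$ to $(yu,V_{i+1})$}\label{SecReduction}

\subsection{Towers and states}

\begin{definition}
Let $g\in\Gamma$. A \emph{$g$-tower of length $L$} is a sequence $P_1,\ldots,P_L$ of non-trivial subgroups with the following properties. Each $P_i$ is a $q_i$-group for a prime $q_i$, and it is normalized by $g,P_1,\ldots,P_{i-1}$. For $i<L$, we have $q_i\neq q_{i+1}$ and $[P_{i+1},P_i]=P_{i+1}$.
\end{definition}

\begin{lemma}\label{TowerExists}
Let $G\neq1$ be a normal subgroup of a finite group $\Gamma$. Every coset of $G$ contains an element $g$ for which $G$ has a $g$-tower of length $L\geq h^*(G)/5$. If $G$ is solvable, we can achieve $L\geq h(G)$.
\end{lemma}

\begin{proof}
Let $S$ be a chief factor of $\Gamma$ inside $G$. If $S$ is abelian, put $C(S)=C_G(S)$. Otherwise, let $C(S)$ be the kernel of the action of $G$ on the set of simple factors of $S$. Let $B/\Phi(G)$ be the socle of $G/\Phi(G)$, and let $C$ be the intersection of the $C(S)$ over the chief factors between $\Phi(G)$ and $B$. By Lemma \ref{Height}, $C/B$ embeds in a direct product of outer automorphism groups of simple groups. So $h^*(C)\leq2+3$ by Theorem \ref{Out}. If $G$ is solvable, then $C=F(G)$. Hence one of these factors $S$ satisfies $h^*(G/C(S))\geq h^*(G)-5$, with $1$ in place of $5$ if $G$ is solvable. If $S$ is abelian, then its prime divides $|F(G)|$ but not $|F(G/C(S))|$.

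We repeat this with $G/C(S)$ until the trivial group is reached. We obtain chief factors $S_i=A_i/B_i$ for $i=L,\ldots,1$, where $L$ is as large as claimed and
$$A_{i+1}\leq C(S_{i+1})\leq B_i .$$
Adjacent abelian factors belong to different primes. The order of a non-abelian factor has at least three prime divisors. So we can choose primes $q_i$ dividing $|S_i|$ with $q_i\neq q_{i+1}$.

Put $\Gamma_{L+1}=\Gamma$. For $i=L,\ldots,1$, let $P_i$ be a Sylow $q_i$-subgroup of $A_i\cap\Gamma_{i+1}$, and let $\Gamma_i$ be its normalizer in $\Gamma_{i+1}$. The Frattini argument and induction give $\Gamma=A_i\Gamma_i$. So $P_i$ covers a Sylow subgroup of $S_i$, and $\Gamma_1$ contains an element $g$ of the given coset. Every element of $P_i\setminus B_i$ lies outside $C(S_{i+1})$. It therefore acts non-trivially on the image of $P_{i+1}$ in $S_{i+1}$. We now replace $P_{i+1}$ with $[P_{i+1},P_i]$, successively for $i=1,\ldots,L-1$. The property $P_i\not\leq B_i$ is preserved, and the result is a $g$-tower.
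\end{proof}

For the rest of this section, we fix a $g$-tower of length $L\geq2$ in $G$ for which $|P_1|\cdots|P_L|$ is minimal. We define
$$C_L=1,\qquad C_i=C_{P_i}(P_{i+1}/C_{i+1}),\qquad \overline P_i=P_i/C_i,\qquad V_i=\overline P_i/\Phi(\overline P_i).$$
Each $\overline P_i$ is non-trivial, and for $i<L$ it acts faithfully on $V_{i+1}$.

\begin{lemma}\label{Minimal}
For $i\geq2$, the group $\Phi(\overline P_i)$ is centralized by $P_{i-1}$ and by $P_i$.
\end{lemma}

\begin{proof}
Let $D$ be the preimage of $\Phi(\overline P_i)$ in $P_i$, and suppose that $P_i^\circ:=[D,P_{i-1}]\not\leq C_i$. Then $P_{j+1}^\circ:=[P_{j+1},P_j^\circ]\not\leq C_{j+1}$ for all $j\geq i$. So $P_1,\ldots,P_{i-1},P_i^\circ,\ldots,P_L^\circ$ is a smaller $g$-tower, which is impossible. Hence $P_{i-1}$ centralizes $\Phi(\overline P_i)$, and so does $[P_i,P_{i-1}]=P_i$.
\end{proof}

\begin{definition}
Let $2\leq i\leq L$ and $q=q_i$. A \emph{state of level $i$} is a tuple $\sigma=(y,R,M,N)$ in which
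\begin{enumerate}[\rm (a)]
\item $y\in gP_1\cdots P_{i-1}$ normalizes the subgroup $R\leq P_{i-1}$,
\item $M$ is an irreducible $\F_qR\gen{y}$-submodule of $V_i$ with $[M,R]=M$, and
\item $N$ is an irreducible $\Fb_qR\gen{y}$-submodule of $M\otimes\Fb_q$.
\end{enumerate}
We apply the terms of Definition \ref{DefPeriod} to $\sigma$ by applying them to $y$ on $N$. The \emph{degree} of $\sigma$ is the common dimension of the irreducible $R$-constituents of $M\otimes\Fb_q$.
\end{definition}

Let $\widehat M$ be the preimage of $M$ in $\overline P_i$, and put $Q=[\widehat M,R]$. Then $Q=[Q,R]$. Lemma \ref{Minimal} gives $Q\cap\Phi(\overline P_i)=[Q,Q]$. So $Q/[Q,Q]\cong M$, and $[Q,Q]$ is elementary abelian and centralized by $Q$ and $R$. We call $\sigma$ \emph{abelian} if $Q$ is abelian. This property depends only on $R$ and $M$.

\begin{definition}
Let $i<L$ and $p=q_{i+1}$. Choose a $y$-invariant subgroup $U\leq Q$ and a non-trivial irreducible $U$-constituent $\theta$ of $V_{i+1}\otimes\Fb_p$. Let $R'$ be the preimage of $U$ in $P_i$. A \emph{successor of $\sigma$ over $\theta$} is a state $\sigma'=(y,R',M',N')$ of level $i+1$ such that $\theta$ occurs in $N'$. The states $(yu,R',M',N')$ with $u\in R'$ are its \emph{modifications}.
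\end{definition}

Successors exist: we choose $M'$ inside the summand of $V_{i+1}$ that belongs to the conjugates of $\theta$ under $y$ and the Galois group. Modifications are states because $R'\gen{yu}=R'\gen{y}$. Let $t$ be the length of the $\gen{y}$-orbit of $\theta$, and let $W$ be the $\theta$-component of $N'$. Then
\begin{equation}\label{Clifford}
N'=W\oplus Wy\oplus\cdots\oplus Wy^{t-1},
\end{equation}
so that Lemma \ref{Orbit} applies to $y$ and to every $yu$.

\subsection{Abelian states}

\begin{lemma}\label{Abelian}
If an abelian state of level $i<L$ weakly carries $m$, then it has a successor with period $m$.
\end{lemma}

\begin{proof}
Choose an indecomposable $\gen{y}$-submodule $U$ of $Q\cong M$ on which the order of $y$ is divisible by $m$. Since $U$ acts faithfully on $V_{i+1}$, some constituent $\theta$ is non-trivial on the socle of $U$. It generates the dual module, so that $t$ is the order of $y$ on $U$. Now apply Lemma \ref{Orbit} to \eqref{Clifford}.
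\end{proof}

\begin{lemma}\label{AbelianGain}
Let $\sigma$ be an abelian state of level $i\leq L-2$ that has period $m$ with multiplier $1$. Suppose that $q=q_i$ is odd. Then $\sigma$ has a successor $\sigma'$ with period $m$ and the following property. If $\sigma'$ is abelian and its multiplier is $1$, then some state of level $i+2$ has period $m$ with a multiplier other than $1$.
\end{lemma}

\begin{proof}
In the previous proof, we take $U$ of length $m_q$ with an eigenvalue of order $m_{q'}$. Then $t=m$ and $\dim W=1$. Suppose that $\sigma'$ is abelian with multiplier $1$. Then $y^m$ is trivial on $M'$. The module $N'$ has a basis $(e_j)_{j\in\mathbb Z/m}$ with $e_jy=e_{j+1}$, on which $U$ acts by distinct characters $\chi_j$. Each $\chi_j$ is non-trivial on the socle of $U$.

We identify $M'$ with the group $Q$ of $\sigma'$, and we identify its characters with linear forms $M'\to\F_p$. Choose a form $\lambda\neq0$ that occurs in the next layer. Then so do the forms $\lambda_\rho:v\mapsto\lambda(v\rho)$, for $\rho\in U$. After extending scalars, $\lambda$ is non-zero on $N'$, because the Galois conjugates of $N'$ span $M'\otimes\Fb_p$. Put
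$$a_j=\lambda(e_j),\qquad T=\{j\mid a_j\neq0\},\qquad F(\rho)=\lambda_\rho\Bigl(\sum_je_j\Bigr)=\sum_{j\in T}a_j\chi_j(\rho).$$
Let $Y$ be the group generated by the $\chi_j$ with $j\in T$, and let $S\leq U$ be its annihilator. Then $F$ is a non-zero function on $U/S$. We may identify $U/S$ with the orbit $O=\{\lambda_\rho|_{N'}\}$.

We claim that there is a point of $O$ where $F\neq0$ and that is fixed by none of the elements $g_\ell=y^{m/\ell}$, where $\ell$ runs over the prime divisors of $m$. Note that $g_\ell$ fixes $\lambda_\rho|_{N'}$ if and only if the sequence $(a_j\chi_j(\rho))_j$ is invariant under the shift by $m/\ell$. If $g_\ell$ has a fixed point, then $T$ is invariant under this shift, and each character $\chi_{j+m/\ell}/\chi_j$ with $j\in T$ is constant on the set of fixed points.

Let $\ell\neq q$. Then $g_\ell-1$ is invertible on the dual of $U$. So these quotients generate $Y$, and $g_\ell$ has at most one fixed point in $O$. If two such elements both have a fixed point, then they both stabilize $O$. Since they commute, their fixed points coincide. So the primes $\ell\neq q$ exclude at most one point of $O$ in total.

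Suppose that the claim is false. A non-zero function on $U/S$ that is supported at one point involves the trivial character, and $F$ does not. So $q$ divides $m$ and $g_q$ has fixed points. Take $j\in T$ and put $\psi=\chi_j^{(g_q-1)^{q-1}}\in Y$. This character has a constant value $c$ on the fixed points of $g_q$. So $(\psi-c)F$ is supported at one point at most. Since $\psi$ is trivial on the socle of $U$, this function does not involve the trivial character either. Hence $\psi F=cF$, and $\psi\chi_j$ is a conjugate of $\chi_j$ under $\gen{y}$. As $\chi_j$ generates the dual of $U$, some power of $y$ acts there as $1+(g_q-1)^{q-1}$. This map has order $q$, and its Jordan blocks have size at most $2$. But the powers of $y$ of order $q$ have Jordan blocks of size $q\geq3$. This contradiction proves the claim.

Let $\theta'=\lambda_\rho$ be as in the claim. Its $\gen{y}$-orbit has length $m$, and it does not vanish on $M'(1+y+\cdots+y^{m-1})$. Take a successor of $\sigma'$ over $\theta'$. For a suitable modification $yu$, the maps $(yu)^m$ and $y^m$ differ on the $\theta'$-component by a non-trivial scalar. So one of them has an eigenvalue other than $1$ there, and Lemma \ref{Orbit} finishes the proof.
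\end{proof}

\subsection{Non-abelian states}

\begin{proposition}\label{NonAbelian}
Let $\sigma$ be a non-abelian state of level $i<L$, and put $q=q_i$. Let $\sigma'$ be a successor over a non-linear constituent $\theta$ of $U=Q$.
\begin{enumerate}[\rm (a)]
\item The degree of $\sigma'$ is $q^{n/2}$, where $n$ is a positive even integer divisible by the degree of $\sigma$.
\item Let $m$ be a period of $\sigma$, or a near-period of type $q_{i-1}^a+1$ with $a\geq2$. Then $m$ is a period of $\sigma'$.
\item If $\sigma$ carries $m$, then one of the following holds:
\begin{enumerate}[\rm (i)]
\item $m$ is a period of $\sigma'$;
\item a multiple of $m$ is a near-period of $\sigma'$ of type $q^e+1$, for some $e\geq1$;
\item $q=2$, and $\sigma'$ has a period $m_1$ such that $m$ divides $2m_1$.
\end{enumerate}
If $i\geq3$ and $\sigma$ has degree greater than $8$, then {\rm (i)} holds, or {\rm (ii)} holds with $e\geq2$.
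\item If $m$ is a period of $\sigma$ with multiplier $1$, then some modification of $\sigma'$ carries a proper multiple of $m$.
\end{enumerate}
\end{proposition}

Such a constituent $\theta$ exists, because $Q$ acts faithfully on $V_{i+1}$.

\begin{proof}
Let $t$ and $W$ be as in \eqref{Clifford}. Put $p=q_{i+1}$, $z=y^t$ and $k=m/\gcd(m,t)$, so that $m$ divides $tk$. The group $[Q,Q]$ acts on $W$ by a character $\lambda$ of order $q$, which is fixed by $R\gen{z}$. So $\lambda([\cdot,\cdot])$ is a non-zero, $R\gen{z}$-invariant alternating form on $M$. Since $R\gen{z}$ is normal in $R\gen{y}$, the radical of this form has an $R\gen{z}$-invariant complement $M_0\neq0$. The preimage of the radical acts on $W$ by scalars. The preimage of $M_0$ acts as an extraspecial group $E$ with $E/Z=M_0$. Hence $\theta$ has dimension $|M_0|^{1/2}$, which proves (a).

The group $R\gen{z}$ acts on $E\leq Q/\ker\lambda$. Suppose that a power $z^j$ centralizes $M_0$. Then the $q'$-group $[R,z^j]$ centralizes $M_0$ and hence $E$. So the homomorphism $[\cdot,z^j]:M_0\to Z$ is $R$-invariant. It is trivial, since $M_0=[M_0,R]$. This verifies the first assumption of Proposition \ref{Core}.

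The module $M\otimes\Fb_q$ is a sum of Galois conjugates of $N$, and $M_0$ is defined over $\F_q$. So $M_0\otimes\Fb_q$ contains a copy $N_0$ of an irreducible $R\gen{z}$-constituent of $N$. These constituents are conjugate under $y$, which commutes with $z$. Therefore $z$ has the same minimal polynomial on $N_0$ as on $N$, and Lemma \ref{Powers} applies to it.

\medskip
(c) The map $z$ carries $k$ on $M_0$. By Lemma \ref{Orbit}, the three cases of Proposition \ref{Core} give the three cases of (c), with $m_1=3t$ in (iii).

In case (iii), and in case (ii) with $e=1$, there is a power $w$ of $z$ such that $w-1$ has rank $2$ on $M_0$. Let $i\geq3$ and let $D$ be the degree of $\sigma$. If $w$ commutes with $R$ on $M_0$, then $[M_0,w]$ is an $R$-submodule, and $D\leq2$. Otherwise, some $\rho\in R$ of the form $[w,\rho_0]$ is non-trivial on $M_0$, and $\rho-1$ has rank at most $4$. Consider an irreducible $R$-constituent on which $\rho$ is non-trivial. By Lemma \ref{Minimal}, $R$ acts on it with class at most $2$. So $\rho$ is a scalar there, or it is conjugate to $\zeta\rho$ for a scalar $\zeta\neq1$. In both cases $\rho-1$ has rank at least $D/2$. Hence $D\leq8$.

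\medskip
(b) On $N_0$, the integer $k$ is a period of $z$ or a near-period of type $K=q_{i-1}^a+1$. Let $\mu$ be its multiplier. Since $a\geq2$, we have $K\geq5$ and $K\neq6$, and $K$ is not a power of $2$. So, if $K_{q'}\leq2$, then $q$ is odd and $K_q\geq5$, and therefore $k_q(1-1/K_q)>2k_q/q$. This shows that the Jordan block of Lemma \ref{Blocks} satisfies the assumptions of Proposition \ref{Core}. It suffices to exclude cases (ii) and (iii) of that proposition. Since $|\varepsilon|=k_{q'}|\mu|$, both cases force $\mu=1$.

In case (iii), $K$ does not divide $k=6$. So $x^6-1$ divides the minimal polynomial of $z$ on $M_0$. Then $z_2$ is non-trivial on the generalized $1$-eigenspace, a contradiction.

In case (ii), the only non-trivial $k$th roots of unity among the eigenvalues on $M_0$ are the $2e$ conjugates of $\varepsilon$, and they are simple. On the other hand, at least $4k/5$ of the $k$th roots of unity are eigenvalues. So $4(q^e+1)/5\leq2e+1$, which gives $q=2$ and $k\in\{3,5\}$. Then $K$ is even and does not divide $k$. So $x^k-1$ divides the minimal polynomial on $N_0$. Consequently $\varepsilon$ is an eigenvalue on $N_0$ and on its dual. Since $M_0$ is self-dual and $\varepsilon$ is simple, $N_0$ is self-dual. But $R$ has odd order, so that none of its non-trivial irreducible modules is self-dual. So $z$ permutes an even number of homogeneous $R$-components of $N_0$ cyclically. Its characteristic polynomial on $N_0$ is then a polynomial in $x^2$, and hence a square. This contradicts the simplicity of $\varepsilon$.

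So $k$ is a period of $z$ on $W$, and $tk$ is a period of $\sigma'$.

\medskip
(d) By the last sentence and Lemma \ref{Blocks}, we may assume that $tk=m$. The $\gen{y}$-module $M$ contains a copy of $\F_q[x]/(x-1)^{m_q}$. We lift a generator of it to an element $u\in C_Q(y_{q'})$, and we compute in $Q\rtimes\gen{y}$. We have $(yu)^t=zu_1$ and $(yu)^m=z^kv$, where $u_1,v\in C_Q(y_{q'})$. The image of $v$ in $M$ is non-zero and fixed by $y$. It does not lie in the radical of our form, since the intersection of the $\gen{y}$-conjugates of the radical is a proper $R\gen{y}$-submodule of $M$. So $v$ is not a scalar on $W$.

The submodule $C_{M_0}(z_{q'})$ is non-degenerate. Let $W=W_1\otimes W_2$ and $z=a\otimes b$ be the corresponding decomposition of Lemma \ref{Extraspecial}(b). After rescaling, $a$ is a $q$-element. The elements $u_1$ and $v$ act on the first factor only. So $zu_1=a'\otimes b$, where $a'=au_1$ is a $q$-element with $(a')^k=a^kv$. One of $a^k$ and $(a')^k$ is not a scalar. After replacing $u$ with $1$ if necessary, we may assume that it is $(a')^k$. Then $a'$ has two eigenvalues $\alpha,\beta$ such that $qk_q$ divides $|\alpha/\beta|$.

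By the proof of (b), $z$ carries $k$ on $W$. As $a$ is a diagonalizable $q$-element, $b$ has a Jordan block of size at least $k_p$ whose eigenvalue $\eta$ has order divisible by $k/(k_pk_q)$. One of $\alpha\eta$ and $\beta\eta$ has order divisible by $qk_q$. So $(yu)^t$ carries $qk$ on $W$. By Lemma \ref{Orbit}, $yu$ carries $qm$ on $N'$. It remains to lift $u$ to $R'$.
\end{proof}

\section{Proof of the main theorem}\label{SecMain}

Case (iii) of Proposition \ref{NonAbelian}(c) may cost a factor $2$. We therefore give the odd primes more weight.

\begin{definition}
For $m\geq1$, we put $\wt(m)=\Omega(m_2)+2\,\Omega(m_{2'})$.
\end{definition}

\begin{proposition}\label{Descent}
Suppose that some state of level $i\leq L-10$ has period $m$. Then some state of level at most $i+10$ has a period $m'$ with $\wt(m')>\wt(m)$.
\end{proposition}

We assume the contrary. In particular, no state of level at most $i+10$ has a proper multiple of $m$ as a period.

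\begin{claim}\label{C1}
No abelian state of level at most $i+9$ weakly carries a proper multiple of $m$.
\end{claim}

\begin{proof}
This follows from Lemma \ref{Abelian}.
\end{proof}

\begin{claim}\label{C2}
No state of degree greater than $8$ and of level between $3$ and $i+8$ carries a proper multiple of $m$.
\end{claim}

\begin{proof}
Such a state is non-abelian by Claim \ref{C1}. By Proposition \ref{NonAbelian}(c), it has a successor for which a proper multiple $m'$ of $m$ is a near-period of type $q^e+1$ with $e\geq2$. This successor is non-abelian, by Lemma \ref{Blocks} and Claim \ref{C1}. Proposition \ref{NonAbelian}(b) then gives a state of level at most $i+10$ with period $m'$.
\end{proof}

\begin{claim}\label{C3}
Some non-abelian state of level at most $i+3$ has period $m$.
\end{claim}

\begin{proof}
Otherwise, all states of level at most $i+3$ with period $m$ are abelian. By Lemma \ref{Blocks} and Claim \ref{C1}, all their multipliers for $m$ are $1$. One of the primes $q_i,q_{i+1}$ is odd. Using Lemma \ref{Abelian} if necessary, we find such a state of level $j\leq i+1$ with $q_j$ odd. Lemma \ref{AbelianGain} now gives a state of level $j+2$ that has period $m$ with a multiplier other than $1$. This is a contradiction.
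\end{proof}

\begin{claim}\label{C4}
Let $\sigma$ be a non-abelian state of level at most $i+7$ with period $m$, and let $\sigma'$ be as in Proposition \ref{NonAbelian}. Then $\sigma'$ is also non-abelian with period $m$.
\end{claim}

\begin{proof}
The period is given by Proposition \ref{NonAbelian}(b). By Claim \ref{C1}, it suffices to show that some modification of $\sigma'$ weakly carries a proper multiple of $m$. Let $\mu$ be a multiplier of $\sigma$ for $m$. If $\mu=1$, we use Proposition \ref{NonAbelian}(d).

If $\mu\neq1$, then $\sigma$ carries $m|\mu|$, and we apply Proposition \ref{NonAbelian}(c) to this integer. Case (i) is excluded by our assumption. In case (iii) the characteristic is $2$, so that $|\mu|$ is odd and
$$\wt(m_1)\geq\wt(m)+\wt(|\mu|)-1>\wt(m).$$
This is also excluded. So case (ii) holds, and we apply Lemma \ref{Blocks}(b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{Descent}]
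Claims \ref{C3} and \ref{C4} give non-abelian states $\sigma_0,\ldots,\sigma_5$ with period $m$ and of level at most $i+8$, each a successor of the one before. Let $D_j$ be the degree of $\sigma_j$. By Proposition \ref{NonAbelian}(a), the numbers $D_1,\ldots,D_5$ are non-trivial prime powers, and adjacent ones are coprime. If $D_2$ is even, then $D_1$ is odd, so that $D_2\geq2^3$. In any case, every positive even multiple of $D_2$ is at least $6$. Hence $D_3\geq8$, $D_4\geq16$ and $D_5\geq256$.

By Claim \ref{C2} and Lemma \ref{Blocks}, the multiplier of $\sigma_4$ is $1$. By Proposition \ref{NonAbelian}(d), a modification of $\sigma_5$ carries a proper multiple of $m$. This contradicts Claim \ref{C2}.
\end{proof}

We now prove Theorem \ref{Main} in a slightly stronger form.

\begin{theorem}\label{Detailed}
Suppose that the normal subgroup $G$ of the finite group $\Gamma$ contains a $g$-tower of length $L\geq1$. Then the coset $gG$ contains an element $y$ with $L\leq20\cdot\Omega(|y|)-9$.
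\end{theorem}

\begin{proof}
If $L=1$, any non-trivial element of $gG$ will do. Let $L\geq2$, and choose the tower minimal as in Section \ref{SecReduction}. There is a state of level $2$ with $y=g$ and $R=P_1$, and it has period $1$. Put $n=\lfloor(L-2)/10\rfloor$. Applying Proposition \ref{Descent} $n$ times, we obtain a state $(y,R,M,N)$, say of level $i$, with a period $m$ such that $2\,\Omega(m)\geq\wt(m)\geq n$.

We can gain one more prime factor. If the multiplier is not $1$, then $|y|$ is a proper multiple of $m$, by Lemma \ref{Blocks}. If it is $1$, then $1+y+\cdots+y^{m-1}$ does not vanish on $M$. So there is some $u\in P_i$ with $(yu)^m\neq y^m$. The elements $y$ and $yu$ act on $M$ in the same way, so that $m$ divides both orders. Hence one of these orders is a proper multiple of $m$.

In all cases, $gG$ contains an element $y$ with $\Omega(|y|)\geq n/2+1$. We conclude that $L\leq10n+11\leq20\cdot\Omega(|y|)-9$.
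\end{proof}

Theorem \ref{Main} is trivial for $G=1$, and otherwise it follows from Lemma \ref{TowerExists} and Theorem \ref{Detailed}. For Corollary \ref{CorHughes}, we apply Theorem \ref{Main} to the coset $G\alpha$ in $G\rtimes\gen{\alpha}$. Every element $y$ of this coset satisfies $\Omega(|y|)\leq\Omega(n)$.

\section{Examples}\label{SecExamples}

\begin{example}\label{ExSharp}
The bounds of Theorem \ref{Main} and Corollary \ref{CorHughes} cannot be replaced with sublinear ones.
\end{example}

\begin{proof}
Let $n>1$ be a power of a prime $\ell$. By Gross \cite{Gross}, there is a solvable group $G$ of order coprime to $n$ and of Fitting height $\Omega(n)$ that has a fixed-point-free automorphism $\alpha$ of order $n$. Every generator of $\gen{\alpha}$ is $n$-split. So $\Gamma=G\rtimes\gen{\alpha}$ satisfies $G\leq H_n(\Gamma)\leq G\gen{\alpha^\ell}<\Gamma$.
\end{proof}

\begin{example}
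Both exceptional cases of Proposition \ref{Core} occur.
\end{example}

\begin{proof}
For (ii), let $E\gen{z}=\operatorname{SL}_2(3)$ act in dimension $2$, with $z$ of order $3$. For (iii), let $E$ consist of the signed $4\times4$ permutation matrices that have an even number of signs $-1$ and whose permutation lies in the Klein four-group. Let $z$ be the product of $\operatorname{diag}(-1,1,1,1)$ and the permutation matrix of $(2\,3\,4)$. Then $z$ carries $6$ on $E/Z$. But its minimal polynomial on $W$ is $(x+1)(x^3-1)$.
\end{proof}

\begin{example}
Let $G$ be a closed normal subgroup of a profinite group $\Gamma$, and suppose that some coset of $G$ consists of elements of finite order. Then the finite continuous quotients of $G$ have bounded generalized Fitting height. For $G=\Gamma$, this is due to Wilson \cite{Wilson}.
\end{example}

\begin{proof}
By Baire's theorem, there are an integer $n$ and an open normal subgroup $O$ of $\Gamma$ such that $y^n=1$ on some coset of $G\cap O$. By Theorem \ref{Main}, the image of $G\cap O$ in every finite continuous quotient of $\Gamma$ has generalized Fitting height at most $100\cdot\Omega(n)$. It remains to note that $G\cap O$ has finite index in $G$.
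\end{proof}

\begin{thebibliography}{99}

\bibitem{Dade} E.~C. Dade, Carter subgroups and Fitting heights of finite solvable groups, \emph{Illinois J. Math.} 13 (1969), 449--514.

\bibitem{EG93} G. Ercan and \.I.~\c{S}. G\"ulo\u{g}lu, On the Fitting length of $H_n(G)$, \emph{Rend. Sem. Mat. Univ. Padova} 89 (1993).

\bibitem{EG23} G. Ercan and \.I.~\c{S}. G\"ulo\u{g}lu, Noncoprime action of a cyclic group, arXiv:2307.01627.

\bibitem{Espuelas} A. Espuelas, The Fitting length of the Hughes subgroup, \emph{J. Algebra} 105 (1987).

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem{Gross} F. Gross, A note on fixed-point-free solvable operator groups, \emph{Proc. Amer. Math. Soc.} 19 (1968), 1363--1365.

\bibitem{HH} P. Hall and G. Higman, On the $p$-length of $p$-soluble groups and reduction theorems for Burnside's problem, \emph{Proc. London Math. Soc.} (3) 6 (1956), 1--42.

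\bibitem{Higman} G. Higman, Groups and rings having automorphisms without non-trivial fixed elements, \emph{J. London Math. Soc.} 32 (1957), 321--334.

\bibitem{HT} D.~R. Hughes and J.~G. Thompson, The $H_p$-problem and the structure of $H_p$-groups, \emph{Pacific J. Math.} 9 (1959), 1097--1101.

\bibitem{Huppert} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{Jabara} E. Jabara, The Fitting length of finite soluble groups II: Fixed-point-free automorphisms, \emph{J. Algebra} 487 (2017), 161--172.

\bibitem{Kegel} O.~H. Kegel, Die Nilpotenz der $H_p$-Gruppen, \emph{Math. Z.} 75 (1961), 373--376.

\bibitem{Khukhro} E.~I. Khukhro, On a problem of B. Hartley about a small centralizer in finite and locally finite groups, arXiv:2505.20999.

\bibitem{KM} E.~I. Khukhro and W.~A. Moens, Fitting height of finite groups admitting a fixed-point-free automorphism satisfying an additional polynomial identity, arXiv:2201.08607.

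\bibitem{KS} E.~I. Khukhro and P. Shumyatsky, On the length of finite groups and of fixed points, arXiv:1405.1946.

\bibitem{Meixner} T. Meixner, The Fitting length of solvable $H_{p^n}$-groups, \emph{Israel J. Math.} 51 (1985).

\bibitem{Moens} W.~A. Moens, The Fitting height of finite groups with a fixed-point-free automorphism satisfying an identity, arXiv:2110.09029.

\bibitem{MoensCoprime} W.~A. Moens, Finite groups admitting a coprime automorphism satisfying an additional polynomial identity, arXiv:2202.10087.

\bibitem{Shult} E. Shult, On groups admitting fixed point free abelian operator groups, \emph{Illinois J. Math.} 9 (1965), 701--720.

\bibitem{Turull} A. Turull, Fitting height of groups and of fixed points, \emph{J. Algebra} 86 (1984), 555--566.

\bibitem{Wilson} J.~S. Wilson, On the structure of compact torsion groups, \emph{Monatsh. Math.} 96 (1983), 57--66.

\end{thebibliography}

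\end{document}
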